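\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\mm}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Commutative Matrix Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that over every field exactly $lm+l+m-1$ multiplications are needed to multiply an $l\times 2$ matrix by a $2\times m$ matrix with commuting entries. The algorithms of Waksman and Rosowski are therefore optimal for inner dimension $2$, for all $l$ and $m$. For arbitrary inner dimension $n$ we prove the lower bound $n(lm+l+m-1)/2$ for all algorithms in which every product enters the result with a coefficient matrix of rank one. Rosowski's commutative algorithms belong to this class, and in particular his $21$ multiplications for $3\times 3$ matrices are optimal in it. With no restriction on the algorithm, we show that the product of a $2\times n$ and an $n\times 2$ matrix needs exactly $\lceil 7n/2\rceil$ multiplications and that the product of a $2\times 3$ and a $3\times 3$ matrix needs exactly $15$. Finally we show that every commutative algorithm can be turned into a recursive one with no loss in the exponent: an algorithm with $q$ multiplications for $l\times n$ and $n\times m$ matrices gives $(lmn)^{\omega/3}\le q$.
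\end{abstract}

\section{Introduction}
In 1968 Winograd found that about half of the multiplications in a matrix product can be saved if the entries commute \cite{winograd}. Waksman \cite{waksman} lowered the count for an $l\times n$ matrix times an $n\times m$ matrix, with $n$ even, to
\begin{equation}\label{count}
n(lm+l+m-1)/2 .
\end{equation}
Rosowski \cite{rosowski} reached \eqref{count} over every commutative ring, both for even $n$ and for odd $n,m\ge 3$. For $3\times 3$ matrices this gives $21$ multiplications. In this paper we ask when \eqref{count} is the true minimum.

Our main result is that for $n=2$ it is, for all $l$ and $m$ and over every field. For the proof we restrict an algorithm to a subspace on which the matrix product vanishes. Each entry of the result then becomes a linear relation among products of two linear forms, and we show that there cannot be too many such relations. Next we show that \eqref{count} is a lower bound for every format if the output coefficients have rank one. We then treat products with two rows. Together these results give the exact number of multiplications for every format with $l,n,m\in\{2,3\}$ except $l=n=m=3$.

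Commutative algorithms cannot be applied directly to block matrices. Rosowski showed that certain special non-bilinear algorithms can, with the help of transposition. In the last part we show that no special form is needed to obtain the corresponding exponent.

We do not settle the $3\times3$ case for unrestricted algorithms, nor Rosowski's question whether non-bilinear rank equals rank.

\subsection{Related Work}
For $l,n,m\ge2$ Bl\"aser \cite{blaser} proved that a commutative algorithm needs at least $ln+nm+l-n+m-3$ multiplications. For $n=2$ this meets \eqref{count} if $l=2$ or $m=2$, so these cases of our main result are known. For $l=m=3$ and $n=2$ it gives $13$, whereas the answer is $14$. For $2\times n$ and $n\times 2$ matrices Ja'Ja' \cite{jaja} obtained the lower bound $\lceil 27n/8\rceil$. A computer search by Wood \cite{wood} matched Rosowski's counts for all formats up to $5\times 5$.

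More is known for bilinear algorithms. Over $\mathbb F_2$, Hopcroft and Kerr \cite{hopcroft} showed that $\lceil 7n/2\rceil$ is optimal for $2\times n$ and $n\times2$ matrices, and Rudich and Rousseau \cite{rudich} showed that $3\times3$ matrices need at least $22$ multiplications. Such bounds do not carry over to commutative algorithms, as the algorithm with $21$ multiplications shows.

We use three ideas from the literature. Lemma \ref{splitting} is an analogue, for products of linear forms, of the splitting theorem of Lovitz and Petrov for product tensors \cite{lovitz}. Lemma \ref{local} normalizes an algorithm at a matrix of rank one, as in the bilinear argument presented by Yang \cite{yang}, and then uses commuting operators in the manner of Strassen \cite{strassen83}. Lemma \ref{separation} is the separation step in OpenAI's proof of $\omega\le 9/4$ \cite{openai:upper}. The matching bound $\omega\ge 9/4$ was announced in \cite{openai:lower}. None of our theorems depends on it.

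\section{Matrix Multiplication with Commuting Entries}
Let $F$ be a field. We write $\mm{l,n,m}$ for the product of an $l\times n$ matrix $A$ and an $n\times m$ matrix $B$ of indeterminates. A \emph{commutative algorithm} with $q$ multiplications is a polynomial identity
\begin{equation}\label{algorithm}
AB=\sum_{k=1}^q f_k(A,B)\,g_k(A,B)\,W_k ,
\end{equation}
where $f_k$ and $g_k$ are linear forms in the entries of both matrices and $W_k\in F^{l\times m}$. We call the $W_k$ the \emph{output coefficients}, and we always assume that $f_k$, $g_k$ and $W_k$ are nonzero. The least possible $q$ is denoted by $L(\mm{l,n,m})$. Transposition shows that $L(\mm{l,n,m})=L(\mm{m,n,l})$.

It is well known that $L(\mm{l,n,m})$ is the least number of non-scalar multiplications in any division-free straight-line program for $AB$, and that over an infinite field divisions do not help \cite{strassen73,bcs}. An identity \eqref{algorithm} over a nonzero commutative ring can be reduced modulo a maximal ideal, and an identity over a field stays valid over every extension. So our lower bounds hold over all nonzero commutative rings, and from now on we assume that $F$ is algebraically closed.

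\subsection{Product of $l\times 2$ and $2\times m$ Matrices}
Let $K$ be a field and let $u_1,v_1,\dots,u_q,v_q$ be nonzero linear forms on a finite dimensional $K$-vector space $X$. For $I\subseteq\{1,\dots,q\}$ put
\begin{displaymath}
P(I)=\operatorname{span}\{u_kv_k : k\in I\},\qquad U(I)=\operatorname{span}\{u_k,v_k : k\in I\}.
\end{displaymath}
So $P(I)$ is a space of quadratic forms and $U(I)$ is a space of linear forms.

\begin{lemma}\label{splitting}
There is a partition of $\{1,\dots,q\}$ into nonempty blocks such that the sum of the spaces $P(I)$ over all blocks $I$ is direct, and every block satisfies
\begin{equation}\label{block}
\dim U(I)\le \dim P(I)+1 .
\end{equation}
\end{lemma}
\begin{proof}
Among the partitions for which the sum is direct, take one with the largest number of blocks. Fix a block $I$. Every set with one element satisfies \eqref{block}, so there is a maximal nonempty subset $J\subseteq I$ that satisfies \eqref{block}. Suppose that $J\ne I$.

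Since $I$ cannot be split further, $P(J)\cap P(I\setminus J)\neq 0$. Choose $S\subseteq I\setminus J$ of minimal size $s$ with $P(J)\cap P(S)\ne0$, and choose a nonzero form
\begin{displaymath}
\kappa=\sum_{k\in S}c_ku_kv_k\in P(J).
\end{displaymath}
By minimality all $c_k$ are nonzero, the forms $u_kv_k$ with $k\in S$ are linearly independent, and the span of any $s-1$ of them meets $P(J)$ only in $0$. Hence
\begin{equation}\label{growP}
\dim P(J\cup S)\ge\dim P(J)+s-1 .
\end{equation}

Let $X_0\subseteq X$ be the common zero set of $U(J)$, and define $\varphi:X\to K^{2s}$ by $\varphi(x)=(u_k(x),v_k(x))_{k\in S}$. Then
\begin{equation}\label{growU}
\dim U(J\cup S)=\dim U(J)+\dim\varphi(X_0).
\end{equation}
On $K^{2s}$, with coordinates $a_k,b_k$, consider the quadratic form $Q=\sum_{k\in S}c_ka_kb_k$. Its polar form $Q(h+h')-Q(h)-Q(h')$ is nondegenerate in every characteristic, and $Q\circ\varphi=\kappa$. Since $\kappa\in P(J)$, we have $\kappa(x+x_0)=\kappa(x)$ and $\kappa(x_0)=0$ for all $x\in X$ and $x_0\in X_0$. So $\varphi(X_0)$ is orthogonal to $\varphi(X)$, which gives
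\begin{displaymath}
\dim\varphi(X_0)+\dim\varphi(X)\le 2s .
\end{displaymath}
Moreover $Q$ vanishes on $\varphi(X_0)$, but not on $\varphi(X)$ because $\kappa\neq0$. Thus $\dim\varphi(X_0)<\dim\varphi(X)$, and therefore $\dim\varphi(X_0)\le s-1$. By \eqref{growP} and \eqref{growU} the set $J\cup S$ satisfies \eqref{block}. This contradicts the maximality of $J$.
\end{proof}

The entries of a product with inner dimension $2$ are $2\times 2$ determinants. We prove the lower bound for an arbitrary set of such determinants.

\begin{theorem}\label{graph}
Let $G$ be a simple graph with vertices $1,\dots,N$, edge set $E$ and $c$ connected components. For an edge $e=\{i,j\}$ with $i<j$ let $D_e=x_iy_j-x_jy_i$. If every $D_e$ is an $F$-linear combination of the same $q$ products of two linear forms in $x_1,\dots,x_N,y_1,\dots,y_N$, then
\begin{displaymath}
q\ge |E|+N-c .
\end{displaymath}
\end{theorem}
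\begin{proof}
Write $D_e=\sum_{k=1}^q c_{ek}f_k(x,y)g_k(x,y)$ with $c_{ek}\in F$ and nonzero linear forms $f_k,g_k$. Let $t$ be an indeterminate and $K=F(t)$. Define nonzero linear forms on $K^N$ by
\begin{displaymath}
u_k(x)=f_k(x,tx),\qquad v_k(x)=g_k(x,tx).
\end{displaymath}
Since $D_e(x,tx)=0$, every edge gives a relation $\sum_k c_{ek}u_kv_k=0$. The $D_e$ are linearly independent, so the matrix $(c_{ek})$ has rank $|E|$. For the partition of Lemma \ref{splitting} we obtain
\begin{equation}\label{upper}
\sum_I\dim P(I)\le q-|E| .
\end{equation}

Fix a block $I$ and put $D_{e,I}=\sum_{k\in I}c_{ek}f_kg_k$. The sum of the spaces $P(I)$ is direct, so each relation holds block by block. This means $D_{e,I}(x,tx)=0$. Write $D_{e,I}=\alpha(x)+\beta(x,y)+\gamma(y)$ with quadratic forms $\alpha,\gamma$ and a bilinear form $\beta$, all defined over $F$. Comparing powers of $t$ in $\alpha(x)+t\beta(x,x)+t^2\gamma(x)=0$ shows that $D_{e,I}$ is an alternating bilinear form in $x$ and $y$.

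Now substitute $y=tx+z$. Then $D_{e,I}(x,y)=D_{e,I}(x,z)$, and the factors become $u_k(x)+f_k(0,z)$ and $v_k(x)+g_k(0,z)$. The terms that are bilinear in $x$ and $z$ give
\begin{equation}\label{columns}
D_{e,I}(x,z)=\sum_{k\in I}c_{ek}\bigl(u_k(x)g_k(0,z)+v_k(x)f_k(0,z)\bigr).
\end{equation}
Let $\one=(1,\dots,1)$ and $\lambda_{e,I}(x)=D_{e,I}(x,\one)$. By \eqref{columns} this linear form lies in $U(I)$, and it vanishes at $\one$ because $D_{e,I}$ is alternating. We claim that
\begin{equation}\label{claim}
\dim\operatorname{span}\{\lambda_{e,I}:e\in E\}\le\dim U(I)-1 .
\end{equation}
\underline{Case 1}: Some form in $U(I)$ is nonzero at $\one$. Then all $\lambda_{e,I}$ lie in a hyperplane of $U(I)$.\\
\underline{Case 2}: Every form in $U(I)$ vanishes at $\one$. Then $D_{e,I}(\one,z)=0$ by \eqref{columns}, and so $\lambda_{e,I}(x)=-D_{e,I}(\one,x)=0$. Since $U(I)\neq0$, the claim holds again.

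Finally, $\sum_I\lambda_{e,I}=D_e(x,\one)=x_i-x_j$ for $e=\{i,j\}$. These differences span a space of dimension $N-c$. By \eqref{claim}, \eqref{block} and \eqref{upper},
\begin{displaymath}
N-c\le\sum_I(\dim U(I)-1)\le\sum_I\dim P(I)\le q-|E| . \qedhere
\end{displaymath}
\end{proof}

\begin{theorem}\label{main}
Over every field and for all $l,m\ge1$ we have $L(\mm{l,2,m})=lm+l+m-1$.
\end{theorem}
\begin{proof}
For $1\le i\le l$ and $1\le j\le m$ put
\begin{displaymath}
x_i=a_{i1},\qquad y_i=a_{i2},\qquad x_{l+j}=-b_{2j},\qquad y_{l+j}=b_{1j}.
\end{displaymath}
The entry $(i,j)$ of $AB$ is $x_iy_{l+j}-x_{l+j}y_i$. So the lower bound is Theorem \ref{graph} for the complete bipartite graph $K_{l,m}$.

The upper bound is due to Waksman \cite{waksman} and, in all characteristics, to Rosowski \cite{rosowski}. In Rosowski's form one computes $p_i=a_{i1}(b_{11}+a_{i2})$ for all $i$ and $r_j=b_{2j}(b_{11}+b_{1j})$ for $j\ge2$. Each entry $c_{ij}$ of $AB$ then takes one further multiplication:
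\begin{displaymath}
c_{i1}=p_i+a_{i2}(b_{21}-a_{i1}),\qquad
c_{ij}=(a_{i1}+b_{2j})(a_{i2}+b_{11}+b_{1j})-p_i-r_j\quad (j\ge2). \qedhere
\end{displaymath}
\end{proof}

Theorem \ref{graph} for a disjoint union of complete bipartite graphs also shows that nothing is saved by computing several independent products of this kind together.

\subsection{Arbitrary Inner Dimension}
Let $\Lambda=F^{l\times n}\oplus F^{n\times m}$ be the space of inputs. Given an algorithm \eqref{algorithm} and $\xi\in\Lambda$, put $\xi_k=(f_k(\xi),g_k(\xi))\in F^2$. On $F^2$ we use the nondegenerate symmetric form $(a,b)\cdot(a',b')=ab'+a'b$. Polarizing \eqref{algorithm} gives, for $\xi=(A,B)$ and $\xi'=(A',B')$,
\begin{equation}\label{polar}
\sum_{k=1}^q(\xi_k\cdot\xi'_k)\,W_k=AB'+A'B .
\end{equation}
In particular the map $\xi\mapsto(\xi_1,\dots,\xi_q)$ is injective.

\begin{theorem}\label{rankone}
If all output coefficients of a commutative algorithm for $\mm{l,n,m}$ have rank one, then it uses at least $n(lm+l+m-1)/2$ multiplications.
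\end{theorem}
\begin{proof}
Write $W_k=u_kv_k^T$ with $u_k\in F^l$ and $v_k\in F^m$. Let $H=(F^2)^q$ with the nondegenerate form $h\cdot h'=\sum_k h_k\cdot h'_k$. Define linear maps $\alpha:F^l\otimes\Lambda\to H$ and $\beta:F^m\otimes\Lambda\to H$ by
\begin{displaymath}
\alpha(x\otimes\xi)_k=(x^Tu_k)\,\xi_k,\qquad \beta(y\otimes\xi)_k=(v_k^Ty)\,\xi_k ,
\end{displaymath}
and let $X$ and $Y$ be their images. By \eqref{polar},
\begin{equation}\label{pairing}
\alpha(x\otimes\xi)\cdot\beta(y\otimes\xi')=(x^TA)(B'y)+x^TA'By .
\end{equation}
The first term pairs $x\otimes A$ with $y\otimes B'$ and has rank $n$. The second term pairs $x\otimes B$ with $y\otimes A'$. It equals $\sum_{i,j,h}(x_ib_{jh})(y_ha'_{ij})$ and has rank $lnm$. The two terms involve complementary summands on both sides, so the pairing between $X$ and $Y$ has rank $\rho=lnm+n$. Hence $\dim Y=\rho+\dim(Y\cap X^\perp)$, and
\begin{equation}\label{sylvester}
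2q=\dim Y+\dim Y^\perp\ge\rho+\dim(Y\cap X^\perp)+\dim(X\cap Y^\perp).
\end{equation}

Choose $x$ with $x^Tu_k\ne0$ for all $k$. Then $\xi\mapsto\alpha(x\otimes\xi)$ is injective. By \eqref{pairing} it sends every input $(A,0)$ with $x^TA=0$ into $X\cap Y^\perp$. So $\dim(X\cap Y^\perp)\ge(l-1)n$. In the same way $\dim(Y\cap X^\perp)\ge(m-1)n$. Now \eqref{sylvester} gives $2q\ge n(lm+l+m-1)$.
\end{proof}

In the commutative algorithms of \cite[Section 2]{rosowski} every product is either used in a single row of $AB$ or used in the same way in all rows. So all output coefficients have rank one, and we obtain:

\begin{corollary}\label{classopt}
Let $n$ be even, or let $n,m\ge3$ be odd. The least number of multiplications for $\mm{l,n,m}$ with output coefficients of rank one is exactly $n(lm+l+m-1)/2$. In particular it is $6l+3$ for $\mm{l,3,3}$ and $21$ for $\mm{3,3,3}$.
\end{corollary}

The hypothesis cannot be dropped for all formats, since for large square matrices Strassen's algorithm \cite{strassen69} uses fewer multiplications than \eqref{count}.

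\subsection{Products with Two Rows}
We now allow output coefficients of any rank. Let $x,x_1\in F^l$ be linearly independent, let $y,y_2\in F^m$ be linearly independent, let $y_1\in F^m$ be arbitrary and put $x_2=0$. Define linear forms on $F^{l\times m}$ by
\begin{displaymath}
w_0(W)=x^TWy,\qquad w_i(W)=x_i^TWy+x^TWy_i\quad(i=1,2).
\end{displaymath}

\begin{lemma}\label{local}
Let an algorithm \eqref{algorithm} and a set $J\subseteq\{1,\dots,q\}$ be given. Suppose that
\begin{itemize}
\item $w_0(W_k)\ne0$ for $k\in J$,
\item $w_0(W_k)=w_1(W_k)=w_2(W_k)=0$ for $k\notin J$,
\item the map $\xi\mapsto(\xi_k)_{k\in J}$ is injective on $\Lambda$.
\end{itemize}
Then $2|J|\ge n(2l+2m-1)$.
\end{lemma}
\begin{proof}
Regard $\Lambda$ as a subspace of $H=(F^2)^J$, and give $H$ the nondegenerate symmetric form
\begin{displaymath}
[h,h']=\sum_{k\in J}w_0(W_k)\,h_k\cdot h'_k .
\end{displaymath}
For $i=1,2$ let $T_i:H\to H$ multiply the component $k$ by $w_i(W_k)/w_0(W_k)$. By \eqref{polar},
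\begin{displaymath}
[\xi,\xi']=w_0(AB'+A'B),\qquad [T_i\xi,\xi']=w_i(AB'+A'B)\qquad(\xi,\xi'\in\Lambda).
\end{displaymath}
Hence $\Lambda_0=\Lambda\cap\Lambda^\perp$ consists of the inputs with $x^TA=0$ and $By=0$, and it has dimension $n(l+m-2)$. It is also the radical of the form on $\Lambda^\perp$. The rank of the form on $\Lambda^\perp$ is therefore
\begin{displaymath}
d=2|J|-\dim\Lambda-\dim\Lambda_0=2|J|-n(2l+2m-2).
\end{displaymath}
We have to show that $d\ge n$.

Choose $\bar x,\bar y$ with $x^T\bar x=\bar y^Ty=1$. For $\xi=(A,B)\in\Lambda_0$ put
\begin{displaymath}
\sigma_i\xi=(\bar x\,x_i^TA,\;By_i\,\bar y^T)\in\Lambda,\qquad \pi_i\xi=T_i\xi-\sigma_i\xi .
\end{displaymath}
For every $\xi'\in\Lambda$, both $[T_i\xi,\xi']$ and $[\sigma_i\xi,\xi']$ are equal to $x_i^TAB'y+x^TA'By_i$. So $\pi_i\xi\in\Lambda^\perp$. It follows that for $\xi,\xi'\in\Lambda_0$
\begin{displaymath}
[\pi_i\xi,\pi_j\xi']=[T_i\xi,T_j\xi']-[\sigma_i\xi,\sigma_j\xi']
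=[T_i\xi,T_j\xi']-x_i^TAB'y_j-x_j^TA'By_i .
\end{displaymath}
The term $[T_i\xi,T_j\xi']$ does not change when $i$ and $j$ are exchanged. Since $x_2=0$, we get
\begin{displaymath}
[\pi_2\xi,\pi_1\xi']-[\pi_1\xi,\pi_2\xi']=(x_1^TA)(B'y_2)-(x_1^TA')(By_2).
\end{displaymath}
As a bilinear form on $\Lambda_0$ the left side has rank at most $2d$. The right side has rank $2n$, because $(A,B)\mapsto(x_1^TA,By_2)$ maps $\Lambda_0$ onto $F^n\times F^n$. So $d\ge n$.
\end{proof}

\begin{theorem}\label{tworows}
Over every field the following holds:
\begin{itemize}
\item $L(\mm{2,n,2})=\lceil 7n/2\rceil$ for all $n\ge1$.
\item $L(\mm{2,3,3})=15$.
\end{itemize}
\end{theorem}
\begin{proof}
For $\mm{2,n,2}$ choose $x,y$ with $x^TW_ky\ne0$ for all $k$, and any admissible $x_1,y_1,y_2$. Lemma \ref{local} with $J=\{1,\dots,q\}$ gives $2q\ge7n$. For the upper bound apply Strassen's algorithm to $\lfloor n/2\rfloor$ pairs of inner indices, and use $4$ more multiplications if $n$ is odd.

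For $\mm{2,3,3}$ the upper bound is Rosowski's $6l+3$ with $l=2$. For the lower bound consider any algorithm \eqref{algorithm}.\\
\underline{Case 1}: All $W_k$ have rank one. Then $q\ge15$ by Theorem \ref{rankone}.\\
\underline{Case 2}: Some output coefficient, say $W_1$, has rank $2$. Let $J$ be the set of all $k$ for which $W_k$ is not a multiple of $W_1$. It is nonempty because the $W_k$ span $F^{2\times3}$. The polynomial $x^TW_1y$ is irreducible and divides none of the polynomials $x^TW_ky$ with $k\in J$. By the Nullstellensatz there are vectors $x,y$ with
\begin{displaymath}
x^TW_1y=0,\qquad x^TW_ky\neq0\quad(k\in J).
\end{displaymath}
Both are nonzero, and $x^TW_1\ne0$ since $W_1$ has rank $2$. Take any $x_1$ independent of $x$. Choose $y_1$ with $x^TW_1y_1=-x_1^TW_1y$, and choose $y_2\in F^3$ independent of $y$ with $x^TW_1y_2=0$. Then the first two hypotheses of Lemma \ref{local} hold.

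For the third, let $\xi=(A,B)$ satisfy $\xi_k=0$ for all $k\in J$. By \eqref{polar} every matrix $AB'+A'B$ is a multiple of $W_1$. If $\xi\ne0$, then one of these matrices has rank one, which is impossible. So Lemma \ref{local} applies and gives $2|J|\ge27$. Hence $q\ge|J|+1\ge15$.
\end{proof}

The following table compares Theorems \ref{main} and \ref{tworows} with the bound of \cite{blaser} for some small formats.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Format & Lower bound of \cite{blaser} & Exact value\\
\hline
$\mm{2,2,3}$ & 10 & 10\\
\hline
$\mm{2,3,2}$ & 10 & 11\\
\hline
$\mm{3,2,3}$ & 13 & 14\\
\hline
$\mm{2,3,3}$ & 14 & 15\\
\hline
$\mm{3,2,4}$ & 16 & 18\\
\hline
$\mm{2,5,2}$ & 16 & 18\\
\hline
$\mm{4,2,4}$ & 19 & 23\\
\hline
$\mm{5,2,5}$ & 25 & 34\\
\hline
\end{tabular}
\end{center}

\section{Recursive Use of Commutative Algorithms}
A commutative algorithm with $q$ multiplications yields a bilinear one with $2q$ multiplications, and hence $(lmn)^{\omega/3}\le2q$ for the exponent $\omega$ of matrix multiplication over $F$. In this section we remove the factor $2$. We also allow \emph{approximate} commutative algorithms. In these the coefficients in \eqref{algorithm} are Laurent polynomials in $\varepsilon$ and the left side is $AB+O(\varepsilon)$.

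We use the standard language of tensors \cite[Chapters 14 and 15]{bcs}. A tensor is a trilinear form, $\mm{l,n,m}$ also denotes the form $\operatorname{tr}(C^TAB)$, and $r\odot T$ is the direct sum of $r$ copies of $T$. We write $S\trianglerighteq T$ if $T$ is a degeneration of $S$. This means that linear substitutions in each of the three groups of variables, with Laurent polynomials in $\varepsilon$ as coefficients, turn $S$ into $T+O(\varepsilon)$. The relation is transitive and compatible with direct sums and tensor products. Bini's theorem \cite{bini} states that $r\odot\mm{1,1,1}\trianglerighteq\mm{a,b,c}$ implies $(abc)^{\omega/3}\le r$. The exponent does not change under field extensions \cite{bcs}, so we may still assume that $F$ is algebraically closed.

Up to the constant, the next lemma is \cite[Proposition 3.1]{openai:upper}. We include a proof that is valid in every characteristic.

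\begin{lemma}\label{separation}
Let $T=\sum_{s=1}^M T_s(x_s,y_s,z)$, where $x_1,\dots,x_M$, $y_1,\dots,y_M$ and $z$ are disjoint vectors of variables. Then $6M\odot T\trianglerighteq\bigoplus_{s=1}^M T_s\otimes\mm{1,M,1}$.
\end{lemma}
\begin{proof}
Take new vectors of variables $x_{su},y_{sv},z_h$ with $1\le u,v,h\le M$. For $\lambda\ne0$ substitute
\begin{displaymath}
x_s=\sum_u\lambda^{u+2s}x_{su},\qquad y_s=\sum_v\lambda^{-v}y_{sv},\qquad z=\sum_h\lambda^{-2h}z_h .
\end{displaymath}
The result is a Laurent polynomial in $\lambda$ with exponents between $-3(M-1)$ and $3(M-1)$. By interpolation its constant term is a linear combination of at most $6M$ of its values. This constant term is the sum of all $T_s(x_{su},y_{sv},z_h)$ with $v-u=2(s-h)$.

Now multiply $x_{su}$ by $\varepsilon^{-su-s^2}$, $y_{sv}$ by $\varepsilon^{sv}$ and $z_h$ by $\varepsilon^{h^2}$. Each remaining summand gets the exponent $s(v-u)-s^2+h^2=(s-h)^2$. The summands with exponent $0$ add up to $\sum_{s,u}T_s(x_{su},y_{su},z_s)$, which is the required tensor.
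\end{proof}

\begin{theorem}\label{recursion}
If there is an exact or approximate commutative algorithm for $\mm{l,n,m}$ with $q$ multiplications, then $(lmn)^{\omega/3}\le q$.
\end{theorem}
\begin{proof}
Pair \eqref{polar} with a matrix $C$ of variables, and regard the result as a trilinear form in $(A,B)$, $(A',B')$ and $C$. Each summand on the left is an inner product of length $2$ times a linear form in $C$. So, also in the approximate case,
\begin{displaymath}
q\odot\mm{1,2,1}\trianglerighteq T_0(A,B',C)+T_1(B,A',C),
\end{displaymath}
where $T_0=\operatorname{tr}(C^TAB')$ is isomorphic to $\mm{l,n,m}$ and $T_1=\operatorname{tr}(CB^TA'^T)$ is isomorphic to $\mm{m,n,l}$.

Take the $2k$-th tensor power. The right side becomes a sum of tensors indexed by the words in $\{0,1\}^{2k}$, and they share only their third group of variables. By setting variables to zero we keep the $M=\binom{2k}{k}$ words with exactly $k$ ones. Each of these tensors is isomorphic to $P=\mm{(lm)^k,n^{2k},(lm)^k}$. By Lemma \ref{separation},
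\begin{displaymath}
6Mq^{2k}\odot\mm{1,4^k,1}\trianglerighteq P\otimes Z,\qquad\text{where } Z=M\odot\mm{1,M,1}.
\end{displaymath}
Since $4^k\le(2k+1)M$, we have $(2k+1)\odot\mm{1,M,1}\trianglerighteq\mm{1,4^k,1}$. With $r=6(2k+1)q^{2k}$ this gives
\begin{displaymath}
r\odot Z\trianglerighteq P\otimes Z .
\end{displaymath}
The same tensor $Z$ occurs on both sides, so this step can be applied recursively. After $j$ steps we have $r^j\odot Z\trianglerighteq P^{\otimes j}\otimes Z\trianglerighteq P^{\otimes j}$. The rank of $Z$ is at most $M^2$, so Bini's theorem yields $(lmn)^{2kj\omega/3}\le M^2r^j$. Taking $j$-th roots and letting $j\to\infty$ gives $(lmn)^{2k\omega/3}\le6(2k+1)q^{2k}$. Now take $2k$-th roots and let $k\to\infty$.
\end{proof}

For example, this construction turns Rosowski's $21$ multiplications into bilinear algorithms whose exponents tend to $\log_321<2.772$, which is below Strassen's exponent. As upper bounds on $\omega$ such values are far weaker than \cite{openai:upper}. Read in the other direction, with the value $\omega=9/4$ from \cite{openai:lower}, the theorem gives $L(\mm{l,n,m})\ge(lmn)^{3/4}$ over $\mathbb C$ for every format.

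\section{Open Problem}
We do not know whether $L(\mm{3,3,3})=21$. By Corollary \ref{classopt}, an algorithm with fewer multiplications must have an output coefficient of rank at least $2$. Rosowski's question whether the non-bilinear rank of $\mm{n,n,n}$ equals its rank \cite{rosowski} also remains open.

\begin{thebibliography}{99}
\bibitem{bini} D.~Bini. Relations between exact and approximate bilinear algorithms. Applications. \emph{Calcolo}, 17:87--97, 1980.
\bibitem{blaser} M.~Bl\"aser. Lower bounds for the multiplicative complexity of matrix multiplication. \emph{Comput. Complexity}, 8:203--226, 1999.
\bibitem{bcs} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{hopcroft} J.~E. Hopcroft and L.~R. Kerr. On minimizing the number of multiplications necessary for matrix multiplication. \emph{SIAM J. Appl. Math.}, 20:30--36, 1971.
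\bibitem{jaja} J.~Ja'Ja'. On the complexity of bilinear forms with commutativity. \emph{SIAM J. Comput.}, 9:713--728, 1980.
\bibitem{lovitz} B.~Lovitz and F.~Petrov. A generalization of Kruskal's theorem on tensor decomposition. \emph{Forum Math. Sigma}, 11:e27, 2023.
\bibitem{openai:upper} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026. \url{https://github.com/openai/math}.
\bibitem{openai:lower} OpenAI. The matrix multiplication exponent is nine fourths. Preprint, November 2026. \url{https://github.com/openai/math}.
\bibitem{rosowski} A.~Rosowski. Fast commutative matrix algorithm. arXiv:1904.07683, 2019.
\bibitem{rudich} I.~Rudich and L.-M. Rousseau. Lower bound of 22 for $3\times3$ matrix multiplication over the integers. arXiv:2610.01639, 2026.
\bibitem{strassen69} V.~Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.}, 13:354--356, 1969.
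\bibitem{strassen73} V.~Strassen. Vermeidung von Divisionen. \emph{J. Reine Angew. Math.}, 264:184--202, 1973.
\bibitem{strassen83} V.~Strassen. Rank and optimal computation of generic tensors. \emph{Linear Algebra Appl.}, 52/53:645--685, 1983.
\bibitem{waksman} A.~Waksman. On Winograd's algorithm for inner products. \emph{IEEE Trans. Comput.}, C-19:360--361, 1970.
\bibitem{winograd} S.~Winograd. A new algorithm for inner product. \emph{IEEE Trans. Comput.}, C-17:693--694, 1968.
\bibitem{wood} I.~Wood. Exploring commutative matrix multiplication schemes via flip graphs. arXiv:2506.22113, 2025.
\bibitem{yang} J.~Yang. New lower bounds on tensor rank of $(n,2,m)$ matrix multiplication with GPT-6. arXiv:2609.14393, 2026.
\end{thebibliography}

\end{document}
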